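\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{{\bf Locally convex completions of vertex (operator) algebras
by seminorms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theo}[propo]{Theorem}
\newtheorem{rema}[propo]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace{2em}$\Box$\vspace{1em}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tot}{\mathbin{\tilde{\otimes}}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that a finitely-generated
grading-restricted vertex algebra $V$ has a locally convex completion
$H$ for which the vertex operator map attached to a disk with two
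disjoint subdisks removed extends to a continuous linear map from
$H\tot H$ to $H$. The same proof gives the theorem for modules. The
completion is defined directly, by the seminorms that are bounded on
the homogeneous components of correlation functions. Continuity then
follows from a Cauchy integral and a diagonal argument. Finite
generation is not needed. When it holds, we show that our completion
is the space constructed by Huang, with the same topology.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we give an elementary construction of locally convex
completions of vertex (operator) algebras and their modules, and we
prove that the vertex operator maps are continuous on them.

The notion of vertex (operator) algebra is due to Borcherds \cite{B}
and to Frenkel, Lepowsky and Meurman \cite{FLM}. In the geometric
formulation developed by Huang \cite{H1}, the vertex operator map
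represents a sphere with three punctures. Segal's definition of
conformal field theory \cite{S} asks for more: surfaces with boundary
must act by continuous maps on a complete topological vector space.
A vertex algebra $V$ is not such a space. For a complex number
$z\ne 0$, the vector $Y(u,z)v$ lies in the algebraic completion
$\overline{V}$, and an arbitrary element of $\overline{V}$ cannot be
inserted into a vertex operator.

To describe the basic case, let $W$ be a $V$-module, for example $V$
itself. Remove from the closed unit disk the open disk of radius
$r_1>0$ about $z$ and the open disk of radius $r_2>0$ about $0$.
These two disks are disjoint and lie in the unit disk exactly when
\begin{equation}\label{disks}
r_1+r_2\le |z|\le 1-r_1 .
\end{equation}
The bilinear map attached to this configuration is
\begin{equation}\label{nu}
\nu:V\times W\to\overline{W},\qquad
\nu(a,b)=Y(r_1^{L(0)}a,z)\,r_2^{L(0)}b .
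\end{equation}
For finitely-generated grading-restricted $V$ and $W$, Huang
\cite[Theorems 1.8, 2.5, 3.3 and 3.5]{H2} constructed locally convex
completions $H\subset\overline{V}$ of $V$ and
$H^W\subset\overline{W}$ of $W$, independent of $z,r_1,r_2$, such that
$\nu$ extends to a continuous linear map from $H\tot H^W$ to $H^W$.
(The disks in \cite{H2} are required to be disjoint, but the
inequalities printed there do not ensure this; see
Remark \ref{overlap}.) He starts from spaces of analytic functions
and passes to strong duals, quotients, completions and a strict
inductive limit. The map $\nu$ is then carried through each of these
steps.

Huang treated general analytic boundary parametrizations in
\cite{H3}. The later work closest to \cite{H2} is that of Bruegmann
\cite{Br}. Following a suggestion of Henriques, he used analytic
functionals to attach to every $\Z$-graded vertex algebra a
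factorization algebra of complete bornological spaces, whose products
are bounded maps. Hilbert space versions of the problem, which require
unitarity, are studied in \cite{M}, \cite{HT} and \cite{WY}.

Here we define $H^W$ in one step. Call a seminorm $p$ on $W$
admissible if it is bounded on the homogeneous components of each
correlation function as the insertion points range over any compact
set of configurations in the unit disk. Then $H^W$ consists of the
elements of $\overline{W}$ whose components are summable under every
admissible $p$. Its completeness and the density of $W$ are immediate.
The value of $\nu$ on two components of correlation functions is a
Fourier coefficient of a longer correlation function, so it is bounded
on the sets just described. Countably many of these sets suffice, and
a diagonal argument gives joint continuity. This proves the theorem
without function spaces, duals, quotients or inductive limits. It also
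removes the hypothesis of finite generation and allows the boundary
circles to touch.

The use of correlation functions on compact sets of configurations,
and the rescaling of the insertion points, come from \cite{H2}. Our
admissible seminorms are analogues of the linear functionals used
there. Proposition \ref{sewing} is a form of the known sewing property
\cite{H1}, and we include its proof. The definition of $H^W$ and
Proposition \ref{regular} follow the pattern of the projective
description of K\"othe co-echelon spaces \cite{BMS}. The diagonal
argument is of the kind Grothendieck used for bilinear maps on
(DF)-spaces \cite{G}. No result of these four works is used in the
proofs.

There are three sections. Section 1 constructs the completions and
Section 2 extends $\nu$; together they prove the theorem. Section 3
shows that for finitely-generated $V$ and $W$ our spaces are those of
\cite{H2}, and that they are strict inductive limits of complete
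spaces.

From the theory of vertex algebras we need only the axioms and the
rationality and commutativity of products \cite{FHL}, recalled in
Section 1. For locally convex spaces we refer to \cite{K}.

Throughout, $(V,Y,\one)$ is a $\Z$-graded vertex algebra and $W$ is a
$\C$-graded $V$-module. Both are grading-restricted: the homogeneous
subspaces are finite-dimensional, and they vanish when the real part
of the weight is sufficiently negative. We assume that $W$ has at most
countable dimension, which is automatic if $W=V$ or if $W$ is finitely
generated. On both $V$ and $W$ we write
$Y(u,x)=\sum_{j\in\Z}Y_j(u)x^{-j-1}$ for the vertex operators and
$L(0)$ for the grading operator. The graded dual of $W$ is $W'$, and
$P_n$ is the projection of $\overline{W}=\prod_nW_{(n)}$ onto
$W_{(n)}$. Integrals and residues of $\overline{W}$-valued functions
are taken componentwise. Integrals over the unit circle $\T$ are with
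respect to the Haar measure of mass $1$. The symbol $\tot$ denotes the
completed projective tensor product.

\section{A locally convex completion of a vertex algebra and of a
module}

In this section we define the admissible seminorms on $W$ and complete
$W$ with respect to them. The algebra is the case $W=V$.

A {\it string of length $k\ge 0$ in $W$} is a sequence
$\bu=(u_1,\dots,u_{k+1})$ with $u_1,\dots,u_k\in V$ and
$u_{k+1}\in W$. For $w'\in W'$, the series
\begin{equation}\label{product}
\langle w',Y(u_1,\zeta_1)\cdots Y(u_k,\zeta_k)u_{k+1}\rangle
\end{equation}
converges absolutely for $|\zeta_1|>\cdots>|\zeta_k|>0$. Its sum is a
rational function of $\zeta=(\zeta_1,\dots,\zeta_k)$ with poles only
at $\zeta_i=0$ and $\zeta_i=\zeta_j$, and this function is unchanged
when the pairs $(u_i,\zeta_i)$, $i\le k$, are permuted \cite{FHL}. We
write it as $\langle w',Q(\bu;\zeta)\rangle$, where
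$Q(\bu;\zeta)\in\overline{W}$.

Suppose that $\bu$ is {\it homogeneous}, meaning that its entries are,
and let $d(\bu)$ be the sum of their weights. The only possibly
nonzero components of $Q(\bu;\zeta)$ are
$$Q_m(\bu;\zeta)=P_{d(\bu)+m}Q(\bu;\zeta),\qquad m\in\Z .$$
They vanish identically for $m$ below some integer $m_0(\bu)$.
Comparing weights in (\ref{product}) gives
\begin{equation}\label{scale}
Q_m(\bu;t\zeta)=t^mQ_m(\bu;\zeta),\qquad t\in\C^{\times}.
\end{equation}

Let $M^k_{<1}$ be the set of $\zeta\in\C^k$ with distinct coordinates
satisfying $0<|\zeta_i|<1$. It is connected, and $M^0_{<1}$ is a
point. For a homogeneous string $\bu$ of length $k$ and a compact set
$K\subset M^k_{<1}$, we call
$$S(\bu,K)=\{Q_m(\bu;\zeta)\;|\;m\in\Z,\ \zeta\in K\}\subset W$$
a {\it test set}. A seminorm $p$ on $W$ is {\it admissible} if it is
bounded on every test set. For $h\in\overline{W}$ we put
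$$|h|_p=\sum_np(P_nh)\in[0,\infty].$$

\begin{propo}\label{test}
{\rm (a)} There is a sequence of test sets whose union spans $W$, such
that every seminorm bounded on each of them is admissible.

{\rm (b)} If $p$ is admissible and $\bu$ is a string of length $k$,
then $|Q(\bu;\zeta)|_p$ is bounded on each compact set
$K\subset M^k_{<1}$.
\end{propo}
\pf
(a) Take the entries of $\bu$ from fixed homogeneous bases of $V$ and
$W$, and take $K$ from a fixed compact exhaustion of each $M^k_{<1}$.
This gives countably many test sets. They suffice because $Q$ is
multilinear in the entries, and those with $k=0$ contain a basis
of $W$.

(b) We may assume that $\bu$ is homogeneous. Choose $0<\theta<1$ with
$\theta^{-1}K\subset M^k_{<1}$, and let $C$ bound $p$ on
$S(\bu,\theta^{-1}K)$. By (\ref{scale}),
$p(Q_m(\bu;\zeta))\le C\theta^m$ for $\zeta\in K$. Now sum over
$m\ge m_0(\bu)$.
\epfv

Define
$$H^W=\{h\in\overline{W}\;|\;|h|_p<\infty
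\mbox{ for every admissible }p\},$$
with the topology given by the seminorms $|\cdot|_p$ for admissible
$p$. We write $H$ for $H^V$.

\begin{theo}\label{complete}
The space $H^W$ is a complete Hausdorff locally convex space
containing $W$ as a dense subspace. The inclusion of $H^W$ in
$\overline{W}$ is continuous for the product topology.
\end{theo}
\pf
The image of a test set under $P_n$ is compact. So the composite of
$P_n$ with any seminorm on $W_{(n)}$ is admissible. Hence each $P_n$
is continuous on $H^W$, and $H^W$ is Hausdorff. Clearly $W\subset H^W$.
For $h\in H^W$ the series $\sum_nP_nh$ converges to $h$, because the
tails of $\sum_np(P_nh)$ tend to $0$. So $W$ is dense.

A Cauchy net $(h_\alpha)$ converges componentwise to some
$h\in\overline{W}$. Suppose that $|h_\alpha-h_\beta|_p\le\epsilon$ for
$\alpha,\beta\ge\alpha_0$. Taking the limit over $\beta$ in each finite
partial sum gives $|h_\alpha-h|_p\le\epsilon$ for $\alpha\ge\alpha_0$.
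Thus $h\in H^W$ and $h_\alpha\to h$.
\epfv

\section{The locally convex completions and the vertex operator maps}

In this section we fix $z,r_1,r_2$ satisfying (\ref{disks}) and extend
the map (\ref{nu}) to the completions. We first recall the residue
form of the Jacobi identity.

\begin{propo}\label{residue}
Let $\bu$ be a string of length $k$, let $1\le i\le k$ and let
$j\in\Z$. Let $\bu'$ be obtained from $\bu$ by replacing the two
entries $u_i,u_{i+1}$ with the single entry $Y_j(u_i)u_{i+1}$. Then,
with $\zeta_{k+1}=0$,
$$Q(\bu';\zeta_1,\dots,\zeta_{i-1},\zeta_{i+1},\dots,\zeta_k)
=\res_{\zeta_i=\zeta_{i+1}}(\zeta_i-\zeta_{i+1})^jQ(\bu;\zeta).$$
\end{propo}
\pf
Pair both sides with $w'\in W'$. They are rational in the variables
other than $\zeta_i$, so we may assume that the absolute values of
these variables decrease strictly. For $i=k$ the residue extracts a
coefficient of (\ref{product}), and the formula is clear.

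For $i<k$ the residue is the difference of the contour integrals over
the circles $|\zeta_i|=|\zeta_{i+1}|\pm\epsilon$, for small $\epsilon$.
On the outer circle $Q$ is given by (\ref{product}). On the inner
circle it is given by (\ref{product}) with the $i$-th and $(i+1)$-st
operators interchanged. Integrating term by term reduces the formula
to
$$Y(Y_j(a)b,y)=\res_x\bigl((x-y)^jY(a,x)Y(b,y)
-(-y+x)^jY(b,y)Y(a,x)\bigr),$$
which is a coefficient of the Jacobi identity.
\epfv

Let $\bu$ be a homogeneous string of length $k$ in $V$, and let $\bv$
be a homogeneous string of length $l$ in $W$. Their concatenation
$\bu\bv$ is a string of length $k+l+1$ in $W$. By (\ref{disks}), the
formula
$$\sigma(x,y)=(z+r_1x_1,\dots,z+r_1x_k,\ z,\ r_2y_1,\dots,r_2y_l)$$
defines a map from $M^k_{<1}\times M^l_{<1}$ to $M^{k+l+1}_{<1}$.

\begin{propo}\label{sewing}
For $x\in M^k_{<1}$, $y\in M^l_{<1}$ and $m,m'\in\Z$,
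\begin{equation}\label{cauchy}
\nu(Q_m(\bu;x),Q_{m'}(\bv;y))
=r_1^{d(\bu)}r_2^{d(\bv)}\int_{\T^2}s^{-m}t^{-m'}
Q(\bu\bv;\sigma(sx,ty))\,ds\,dt .
\end{equation}
\end{propo}
\pf
Pair both sides with $w'\in W'$. They are holomorphic on the connected
set $M^k_{<1}\times M^l_{<1}$, so it is enough to work in the domain
$$1>|x_1|>\cdots>|x_k|>0,\qquad 1>|y_1|>\cdots>|y_l|>0 .$$
There the holomorphic function
$\langle w',Q(\bu\bv;\sigma(x,y))\rangle$ is the sum of a Laurent
series. To find its coefficients, integrate over circles about $0$ in
the variables $y_l,\dots,y_1,x_k,\dots,x_1$, in this order. At each
step the circle surrounds no pole other than $0$, so
Proposition \ref{residue} applies. It shows that the Laurent series is
$$\bigl\langle w',Y\bigl(Y(u_1,r_1x_1)\cdots Y(u_k,r_1x_k)u_{k+1},z\bigr)
Y(v_1,r_2y_1)\cdots Y(v_l,r_2y_l)v_{l+1}\bigr\rangle .$$
The integral in (\ref{cauchy}) selects the terms of total degree $m$
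in $x$ and $m'$ in $y$. Since homogeneous subspaces are
finite-dimensional, these terms sum to
$$\langle w',Y(Q_m(\bu;r_1x),z)Q_{m'}(\bv;r_2y)\rangle .$$
Finally, (\ref{scale}) gives
$r_1^{d(\bu)}Q_m(\bu;r_1x)=r_1^{L(0)}Q_m(\bu;x)$, and likewise for
$\bv$.
\epfv

\begin{propo}\label{estimate}
For every admissible seminorm $p$ on $W$ there are admissible
seminorms $q$ on $V$ and $q'$ on $W$ such that
$$|\nu(a,b)|_p\le q(a)\,q'(b),\qquad a\in V,\ b\in W .$$
\end{propo}
\pf
Let $(S_i)_{i\ge1}$ and $(T_j)_{j\ge1}$ be sequences of test sets in
$V$ and $W$ as in Proposition \ref{test}(a). We claim that
$$c_{ij}=\sup\{|\nu(a,b)|_p\;|\;a\in S_i,\ b\in T_j\}$$
is finite. Write $S_i=S(\bu,K)$ and $T_j=S(\bv,L)$. The points
$\sigma(sx,ty)$ with $x\in K$, $y\in L$ and $s,t\in\T$ form a compact
set $N\subset M^{k+l+1}_{<1}$. Apply $p\circ P_n$ to (\ref{cauchy}) and
sum over $n$. This gives
$$c_{ij}\le\bigl|r_1^{d(\bu)}r_2^{d(\bv)}\bigr|
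\sup_{\zeta\in N}|Q(\bu\bv;\zeta)|_p ,$$
which is finite by Proposition \ref{test}(b).

Put $C_i=1+\max_{j,j'\le i}c_{jj'}$. Then
$c_{ij}\le C_{\max(i,j)}\le C_iC_j$. For $a\in V$ let
$$q(a)=\inf\sum_\alpha|t_\alpha|\,C_{i(\alpha)},$$
the infimum being over all finite expansions
$a=\sum_\alpha t_\alpha a_\alpha$ with $t_\alpha\in\C$ and
$a_\alpha\in S_{i(\alpha)}$. Such expansions exist because the $S_i$
span $V$, so $q$ is a seminorm. It is at most $C_i$ on $S_i$, so it is
admissible. Define $q'$ on $W$ in the same way from the $T_j$. For any
such expansions of $a$ and of $b=\sum_\beta t'_\beta b_\beta$,
bilinearity gives
$$|\nu(a,b)|_p\le\sum_{\alpha,\beta}|t_\alpha|\,|t'_\beta|\,
C_{i(\alpha)}C_{j(\beta)} .$$
Taking infima finishes the proof.
\epfv

\begin{theo}\label{main}
For all $z,r_1,r_2$ satisfying {\rm (\ref{disks})}, the map
$Y(r_1^{L(0)}\cdot,z)r_2^{L(0)}\cdot$ from $V\otimes W$ to
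$\overline{W}$ takes values in $H^W$ and has a unique continuous
linear extension
$$\overline{\nu}:H\tot H^W\to H^W .$$
In particular, for $W=V$ it extends to a continuous linear map from
$H\tot H$ to $H$.
\end{theo}
\pf
By Proposition \ref{estimate}, $\nu$ takes values in $H^W$, and for
$h\in H$ and $h'\in H^W$ we have
$$\sum_{n,n'}|\nu(P_nh,P_{n'}h')|_p\le|h|_q\,|h'|_{q'} .$$
Since $H^W$ is complete, the series $\sum_{n,n'}\nu(P_nh,P_{n'}h')$
converges in $H^W$. By the same inequality, its sum is a jointly
continuous bilinear map from $H\times H^W$ to $H^W$, and it agrees
with $\nu$ on $V\times W$. It therefore induces a continuous linear
map on $H\tot H^W$. Uniqueness holds because $V\otimes W$ is dense.
\epfv

\begin{rema}\label{overlap}
{\rm In \cite{H2} the requirement that the disks be disjoint and lie
in the unit disk is written as $r_2+2r_1<1$ and $r_2<|z|<1$. These
inequalities alone allow the disks to overlap, and then the conclusion
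can fail. Let $V$ be the Heisenberg vertex algebra, generated by $a$
of weight $1$ with $P_0Y(a,x)a=x^{-2}\one$. Take $z=1/5$, $r_1=1/4$
and $r_2=1/10$. The vectors $a_m=(4/5)^mY_{-m-1}(a)\one$, $m\ge0$, are
the components of $Y(a,4/5)\one\in H$, so they tend to $0$ in $H$. But
$$P_0\,\nu(a_m,a)=\tfrac{5}{8}(-1)^m(m+1)\one$$
is unbounded. By Theorem \ref{same} below, this example applies to the
space of \cite{H2} as well. So the geometric hypothesis is the one
that must be kept.}
\end{rema}

\section{The locally convex completions in the finitely-generated case}

In this section we identify $H^W$ with the space of \cite{H2}. Let
$X\subset V$ and $X_W\subset W$ be finite-dimensional generating
subspaces, with $\one\in X$. When $W=V$ we take $X_W=X$.

We recall the definition in \cite{H2}. Consider the linear functionals
$\lambda$ on $W$ for which every series
$\sum_n\lambda(P_nQ(\bu;\zeta))$ converges absolutely on the
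corresponding $M^k_{<1}$. The sums with $\bu$ of length $k$ span a
space $F_k$, which has the topology of uniform convergence on compact
sets. All we use about $F_k$ is that it is a space of holomorphic
functions on $M^k_{<1}$ containing the functions
$\langle w',Q(\bu;\cdot)\rangle$, $w'\in W'$. Give its dual $F_k^*$
the strong topology, and define
$$e_k:X^{\otimes k}\otimes X_W\otimes F_k^*\to\overline{W},\qquad
\langle w',e_k(\bu\otimes\mu)\rangle
=\mu\bigl(\langle w',Q(\bu;\cdot)\rangle\bigr).$$
Let $G_k$ be the image of $e_k$, with the quotient topology. The space
of \cite{H2} is the inductive limit of the completions of the $G_k$.
It is thus the completion of $\bigcup_kG_k$ in the locally convex
inductive limit topology. We shall show that this union is already
$H^W$.

\begin{propo}\label{into}
The space $G_k$ is contained in $H^W$, and the inclusion is
continuous.
\end{propo}
\pf
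Let $p$ be admissible. Let $\Lambda$ be the set of $w'\in W'$ with
$|\langle w',w\rangle|\le p(w)$ for all homogeneous $w$. The
Hahn--Banach theorem in each $W_{(n)}$ gives
$|h|_p=\sup_{w'\in\Lambda}|\langle w',h\rangle|$ for
$h\in\overline{W}$. By Proposition \ref{test}(b), the functions
$\langle w',Q(\bu;\cdot)\rangle$, $w'\in\Lambda$, form a bounded subset
of $F_k$. Hence $\mu\mapsto|e_k(\bu\otimes\mu)|_p$ is a finite
continuous seminorm on $F_k^*$. This suffices, since
$X^{\otimes k}\otimes X_W$ is finite-dimensional.
\epfv

For a compact set $K\subset M^k_{<1}$, let $\mathcal{M}(K)$ be the
Banach space of complex Borel measures on $K$. For
$\mu\in\mathcal{M}(K)$ put $Q(\bu;\mu)=\int_KQ(\bu;\zeta)\,d\mu(\zeta)$.

\begin{propo}\label{measures}
Let $\bu$ be any string of length $k$ in $W$. For all sufficiently
large $l$, the map $\mu\mapsto Q(\bu;\mu)$ is continuous from
$\mathcal{M}(K)$ to $G_l$. Moreover $G_k\subset G_{k+1}$.
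\end{propo}
\pf
Weakly bounded subsets of $F_k$ are bounded, hence uniformly bounded
on $K$. So the natural map from $\mathcal{M}(K)$ to $F_k^*$ is
continuous. This gives the required map with $l=k$ when
$\bu\in X^k\times X_W$.

Now suppose that an entry of $\bu$ has the form $Y_j(a)b$, and let
$\tilde{\bu}$ be the string with the two entries $a,b$ in its place.
Proposition \ref{residue} writes $Q(\bu;\zeta)$ as an integral of
$Q(\tilde{\bu};\cdot)$ over a small circle, whose radius can be chosen
independently of $\zeta\in K$. Thus
$Q(\bu;\mu)=Q(\tilde{\bu};\tilde{\mu})$, where $\mu\mapsto\tilde{\mu}$
is a bounded linear map from $\mathcal{M}(K)$ to
$\mathcal{M}(\tilde{K})$ for some compact
$\tilde{K}\subset M^{k+1}_{<1}$. Every entry of $\bu$ is a linear
combination of iterated products of generators. So finitely many such
steps reduce us to strings of generators. The same step, applied to
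$b=Y_{-1}(\one)b$, brings these strings to any sufficiently large
common length $l$.

Finally, by the Hahn--Banach and Riesz theorems, every element of
$F_k^*$ is given by a compactly supported measure. So the last step
also shows that $G_k\subset G_{k+1}$.
\epfv

Let $T_j=S(\bv_j,L_j)$, $j\ge1$, be test sets in $W$ as in
Proposition \ref{test}(a). Let $B_i$ be $i$ times the absolutely
convex hull of $T_1\cup\cdots\cup T_i$. The sets $B_i$ increase and
their union is $W$. Each $P_nB_i$ is compact and is contained in $B_i$.

\begin{propo}\label{regular}
For every $h\in H^W$, some $B_i$ contains all the components of $h$.
\end{propo}
\pf
Otherwise each $B_i$ misses infinitely many components of $h$, so we
can choose distinct weights $n_1,n_2,\dots$ with $P_{n_i}h\notin B_i$.
Choose a linear functional $\lambda_i$ on $W_{(n_i)}$ with
$|\lambda_i|\le1$ on $P_{n_i}B_i$ and $|\lambda_i(P_{n_i}h)|>1$. Then
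$$p(w)=\sup_i|\lambda_i(P_{n_i}w)|$$
is a seminorm on $W$. On $T_j$ the terms with $i\ge j$ are at most
$1$, and each of the finitely many other terms is bounded. So $p$ is
admissible. But $|h|_p=\infty$, a contradiction.
\epfv

\begin{theo}\label{same}
We have $H^W=\bigcup_kG_k$, and the topology of $H^W$ is the locally
convex inductive limit topology. Thus $H^W$ is the space of
{\rm \cite{H2}}. It is also the strict inductive limit of the complete
spaces $H^W_k$, where $H^W_k$ is the closure of $G_k$ in $H^W$.
\end{theo}
\pf
Fix $i$. Choose $0<\theta<1$ so close to $1$ that, for each $j\le i$,
the compact set $L'_j=\{\theta^{-1}s\zeta\;|\;s\in\T,\ \zeta\in L_j\}$
consists of configurations in the open unit disk. By
Proposition \ref{measures}, for some $l$ the map
$$\Phi:\bigoplus_{j\le i}\mathcal{M}(L'_j)\to G_l,\qquad
(\mu_j)_{j\le i}\mapsto\sum_{j\le i}Q(\bv_j;\mu_j),$$
is continuous. For $\zeta\in L_j$, (\ref{scale}) gives
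$$Q_m(\bv_j;\zeta)=\theta^m\int_{\T}s^{-m}
Q(\bv_j;\theta^{-1}s\zeta)\,ds .$$
So this vector is the image under $\Phi$ of an element of norm at most
$\theta^m$, and it is zero for $m<m_0(\bv_j)$. In particular, $T_i$ is
a bounded subset of $G_l$.

Now let $h\in H^W$, and take $i$ as in Proposition \ref{regular}. Each
$P_nh$ is a linear combination of vectors of weight $n$ in
$T_1\cup\cdots\cup T_i$, with coefficients whose absolute values sum
to at most $i$. Hence $P_nh=\Phi(\xi_n)$, where
$$\sum_n\|\xi_n\|\le i\sum_{j\le i}\ \sum_{m\ge m_0(\bv_j)}\theta^m
<\infty .$$
Therefore $\sum_nP_nh$ converges in $G_l$, and by
Proposition \ref{into} its sum is $h$. This proves that
$H^W=\bigcup_kG_k$.

Let $p$ be a seminorm on $H^W$ whose restriction to every $G_l$ is
continuous. It is bounded on each $T_i$, so its restriction to $W$ is
admissible. The convergence just proved gives
$p(h)\le\sum_np(P_nh)=|h|_p$. So $p$ is continuous on $H^W$. Together
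with Proposition \ref{into}, this identifies the topology.

The $H^W_k$ form an increasing sequence of closed, hence complete,
topological subspaces of $H^W$. A seminorm that is continuous on every
$H^W_k$ is continuous on every $G_k$, and therefore on $H^W$. This
proves the last assertion.
\epfv

\end{document}
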